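\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Pb}{P_{\mathrm b}^{(n)}}
\newcommand{\Eup}{\overline E_{\mathrm b}}
\newcommand{\Elo}{\underline E_{\mathrm b}}
\newcommand{\Eker}{E_{\mathrm{ker}}}
\newcommand{\Name}{\textsc{Name}}
\newcommand{\Call}{\textsc{Call}}
\allowdisplaybreaks

\begin{document}

\title{Symmetry Breaking with Many Users:\\ Pigeonhole Converses and Matching Protocols}
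\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anonymous users that share a noisy channel break their symmetry when each of the $J$ of them outputs a different number in $\{1,\dots,J\}$. Zhang, Combes and Yang bounded the error exponent of this task by a kernel converse, and asked how the optimal exponent depends on $J$. We prove a new converse for every symmetric channel and every causal protocol: the protocol is run with $J+1$ users, where it must fail, and one user is then deleted. We match it with interactive protocols on the noisy bandit channel, whose $k+1$ arms reward a lone user with probability $\mu$ and colliding users with probability $\eps<\mu$. Unless the channel is deterministic, the optimal exponent is of order $\min\{1,k/J\}$, uniformly in $J$ and $k$, whereas every instance of the kernel converse stays above a positive constant. If moreover $\mu+\eps\leq1$, the exponent is $(2+o(1))D(\eps\Vert\mu)\,k/J$ as $J/k\to\infty$. On the deterministic channel with $J\leq k+1$ it is exactly $\log(k+1)$. The new converse also lowers the best reported bounds for two users with noisy collisions, and it shows that leader election can have an exponent larger than that of symmetry breaking by a factor of order $J$.
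\end{abstract}

\section{Introduction}

Identical devices cannot divide a job among themselves until each holds a role that no other holds. If their only contact is a noisy channel, the assignment of roles sometimes fails, and one would like to know how quickly the probability of failure can fall with the number $n$ of channel uses. Zhang, Combes and Yang \cite{ZCY} posed this question for $J$ anonymous users who must output distinct identifiers in $[J]:=\{1,\dots,J\}$.

The leading example comes from multiplayer multi-armed bandits, where many algorithms begin by giving distinct ranks to the players \cite{survey,musical}. In the \emph{noisy bandit channel} \cite{bandit,ZCY}, each user picks one of $K$ arms in every slot and observes a binary reward. The reward has mean $\mu$ if the user is alone on its arm and mean $\eps$ otherwise.

The main theorem of \cite{ZCY} is a \emph{kernel converse}. It changes the law of the experiment so that $m$ of the users become conditionally i.i.d., and hence likely to choose equal identifiers. It is shown there to be tight in two examples with two users. With many users, the known bounds drift apart. The converses evaluated in \cite{ZCY} do not decrease with $J$, while the exponents proved for random block codes and for musical chairs are $O(1/J)$. That paper asks how the optimal exponent depends on $J$, and whether kernels with $m>2$ capture this dependence.

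In this paper we answer both questions for the noisy bandit channel. The starting point is that a converse does not need independence. There are only $J$ identifiers, so a protocol run by $J+1$ users fails with certainty. Deleting a user outside a colliding pair leaves a failed run of $J$ users, in which the noise has to imitate the deleted user. On the bandit channel a user affects another only when the two are the only ones on an arm, and an average user is in that position in at most a fraction $2K/(J+1)$ of the slots. The imitation is therefore cheap. We then construct protocols for which, to first order, no other way of failing is cheaper.

\subsection{Related Work}

The closest work is \cite{ZCY}, which builds on the two-user results of \cite{bandit,sync}; we know of no later improvement of its bounds. Naming has long been studied on collision and beeping channels \cite{hayashi,chlebus}, also with noise \cite{ashkenazi}, mainly in terms of running time and energy. Optimal error probabilities for a related task, consensus over randomly failing broadcasts, are studied in \cite{FPR}.

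Running an algorithm in a system for which it was not designed is a classical source of impossibility proofs in distributed computing \cite{FLM,linial}; the cheating graphs of \cite{cheating} are a recent form. We combine this device with a change of channel, as in Haroutunian's bound \cite{haroutunian}. The gain over \cite{ZCY} reflects the difference between finite and infinite exchangeability \cite{DF}.

Our protocols also use known ideas. The naming rule is a block version of the confidence controllers of \cite{ZCY}. Messages are sent with random superimposed codes \cite{KS}. Users pool weak estimates by announcing them, as in Gallager's noisy broadcast protocols \cite{gallager}. Finally, tests that tolerate false alarms in order to make misses as rare as possible come from the confirmation phase of Yamamoto and Itoh \cite{YI}.

\subsection{Contributions}

Below, $k=K-1$ is the number of arms that remain once one arm is set aside for idle users.

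\begin{enumerate}
\item \emph{A converse with one more user.} Every symmetric channel with $J+1$ users gives a finite-blocklength converse for $J$ users (Theorem~\ref{thm:extension}). On the bandit channel, it bounds the exponent by $2D(\eps\Vert\mu)k/(J-1)$. No kernel gives a bound that tends to zero with $J$ (Proposition~\ref{prop:kernel}).

\item \emph{The order of the exponent.} For $(\mu,\eps)\neq(1,0)$, the optimal exponent is $\Theta(\min\{1,k/J\})$, with constants that depend only on $\mu$ and $\eps$ (Theorem~\ref{thm:main}). In particular it does not decay when $K=J$, and for fixed $K$ the kernel converse is loose by a factor of order $J$.

\item \emph{The sharp constant.} If in addition $\mu+\eps\leq1$, the exponent is $(2+o(1))D(\eps\Vert\mu)k/J$ as $J/k\to\infty$. This covers noiseless collisions with any mean below one, and it extends to arms with unequal parameters (Corollary~\ref{cor:unequal}). For $\mu+\eps>1$ we obtain upper and lower constants that do not match.

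\item \emph{Few users, and other tasks.} For $(\mu,\eps)=(1,0)$ and $J\leq K$, the exponent is exactly $\log K$ (Theorem~\ref{thm:det}). For two users we lower all three converse values reported in \cite{ZCY} for noisy collisions. We also separate leader election from symmetry breaking, which was left open there (Section~\ref{sec:comparison}).
\end{enumerate}

Section~\ref{sec:model} recalls the model and the kernel converse. Section~\ref{sec:converse} proves the converses, and Sections~\ref{sec:census} and~\ref{sec:repair} give the protocols. Section~\ref{sec:application} combines them, and Section~\ref{sec:conclusion} lists what remains open. The longer proofs are in the appendices.

\section{Symmetric Channels and the Kernel Converse}
\label{sec:model}

\subsection{Notation and Protocols}

Alphabets are finite and logarithms are natural. The vector $x_{-i}$ is $x$ without its $i$-th entry. We write $D(\cdot\Vert\cdot)$ for the Kullback--Leibler divergence, and identify a number in $[0,1]$ with the Bernoulli law of that mean.

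We use the model of \cite{ZCY}. A memoryless channel $P(y\mid x)$, with $x\in\mathcal X^J$ and $y\in\mathcal Y^J$, is \emph{symmetric} if it is unchanged when one permutation is applied to both $x$ and $y$. The users have common randomness $C$ and i.i.d.\ private seeds $S_j$. A \emph{protocol} consists of maps $f_1,\dots,f_n$ and $g$, the same for all users, that give the inputs and the identifier of user $j$:
\[
 X_j[t]=f_t(C,S_j,Y_j^{t-1}),\qquad Z_j=g(C,S_j,Y_j^n)\in[J].
\]
The pair $H_j=(S_j,Y_j^n)$ is the \emph{view} of user $j$. Let $\Pb$ be the probability that two identifiers are equal. The reliability exponents $\Eup$ and $\Elo$ are the upper and lower limits of $-\frac1n\log\inf\Pb$ as $n\to\infty$, the infimum being over protocols. Limits in $J$ are always taken after this limit. Note that the maps of a protocol can be executed by any number of users.

\subsection{The Noisy Bandit Channel}

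The inputs are $K\geq2$ arms, and the outputs are binary and independent given the inputs. A user on arm $x$ is \emph{rewarded}, that is, observes $1$, with probability $\mu_x$ if it is alone there and with probability $\eps_x$ otherwise. Except where we say otherwise, the arms are equal in the following sense, which covers the numerical examples of \cite{ZCY}.

\begin{definition}[Equal arms]
\label{def:equal}
Let $0\leq\eps<\mu\leq1$. Each arm is either \emph{informative}, with $(\mu_x,\eps_x)=(\mu,\eps)$, or \emph{silent}, with $\mu_x=\eps_x=0$, and at least one is informative. We fix a \emph{parking arm}, chosen silent if possible. The other informative arms are the \emph{test arms}, and $k\geq1$ is their number. We put
\[
 D_+:=D(\eps\Vert\mu),\qquad D_-:=D(\mu\Vert\eps).
\]
\end{definition}

Thus $k=K-1$ if at most one arm is silent. Per slot, $D_+$ is the cost of making a lone user see a collision, and $D_-$ is the cost of hiding a collision from a user.

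\subsection{The Kernel Converse}

For $2\leq m\leq J$, an \emph{admissible kernel} is a finite sum of nonnegative terms
\begin{equation}
 B(y\mid x)=\sum_r\Bigl[\prod_{j=1}^m a_r(x_j,y_j)\Bigr]c_r(y_{m+1:J}\mid x,y_{1:m})
 \label{eq:kernel}
\end{equation}
that vanishes wherever $P$ does and satisfies one of two conditions on the $c_r$ \cite[Def.~4]{ZCY}. We need only a consequence of both conditions: the sum of $c_r$ over $y_{m+1:J}$ depends only on $x_{m+1:J}$. Let $\kappa_m(B)$ be the minimum of $\EE\sum_yB(y\mid X_{1:m},u)$ over all $u\in\mathcal X^{J-m}$ and all laws of i.i.d.\ inputs $X_1,\dots,X_m$. For $\kappa_m(B)>0$ and $1<\alpha<\infty$, put
\[
 d_{\alpha,m}(B):=\frac1{\alpha-1}\log\frac{\max_x\sum_yB(y\mid x)^\alpha P(y\mid x)^{1-\alpha}}{\kappa_m(B)^\alpha},\qquad
 d_{\infty,m}(B):=\log\frac{\max_{x,y}B(y\mid x)/P(y\mid x)}{\kappa_m(B)},
\]
where the sum and the maximum are restricted to $P(y\mid x)>0$. The kernel converse \cite[Th.~1 and Cor.~1]{ZCY} gives
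\[
 \Eup\leq\Eker:=\inf_{m,\alpha,B}d_{\alpha,m}(B).
\]

\section{Pigeonhole Converses}
\label{sec:converse}

\subsection{The Extension Converse}

In this subsection $P$ is an arbitrary symmetric channel.

\begin{definition}[Extension]
An \emph{extension} is any symmetric channel $V$ with $J+1$ users and the alphabets of $P$. For $x\in\mathcal X^{J+1}$, let $V_{-i}(\cdot\mid x)$ be the law of the outputs of the users other than $i$, and put
\[
 d_i(x):=D\bigl(V_{-i}(\cdot\mid x)\bigm\Vert P(\cdot\mid x_{-i})\bigr),\qquad
 \Delta(V):=\max_x\frac1{J-1}\sum_{i=3}^{J+1}d_i(x).
\]
\end{definition}

The users of an extension may interact, and $V_{-i}$ may depend on the input of the deleted user.

\begin{theorem}[Extension converse]
\label{thm:extension}
Let $V$ be an extension with $\Delta(V)<\infty$, and let $\sigma^2$ be the largest variance, over $i$ and $x$, of $\log[V_{-i}(Y_{-i}\mid x)/P(Y_{-i}\mid x_{-i})]$ under $V(\cdot\mid x)$. Every protocol satisfies
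\[
 \Pb\geq\tfrac13\exp\bigl\{-n\Delta(V)-3\sigma\sqrt n\bigr\}.
\]
Consequently $\Eup\leq\inf_V\Delta(V)$.
\end{theorem}

\begin{proof}
Since $V$ and $P$ are symmetric, all the $d_i(x)$ are finite, and
\begin{equation}
 \sum_{i\notin I}d_i(x)\leq(J-1)\Delta(V)\qquad\text{for every $x$ and every pair } I\subseteq[J+1].
 \label{eq:pair}
\end{equation}
Let $Q$ be the law of the experiment in which $J+1$ users, with i.i.d.\ seeds and the same $C$, run the protocol over $V$. Their identifiers lie in $[J]$, so two are equal; let $I$ be the first such pair. For $i\in[J+1]$, write
\[
 R_i:=\sum_{t=1}^n\log\frac{V_{-i}(Y_{-i}[t]\mid X[t])}{P(Y_{-i}[t]\mid X_{-i}[t])}=\sum_{t=1}^nd_i(X[t])+U_i .
\]
Under $Q$, the term $U_i$ is a sum of $n$ martingale differences of variance at most $\sigma^2$, so that $\EE_Q|U_i|\leq\sigma\sqrt n$.

Define a second experiment $Q_i$ as follows. In each slot, $Y_{-i}$ is drawn from $P(\cdot\mid X_{-i})$, and then $Y_i$ is drawn from its conditional law under $V$ given $(X,Y_{-i})$, or arbitrarily where that law is undefined. Then $dQ/dQ_i=e^{R_i}$, and under $Q_i$ the users other than $i$ run the protocol over the true channel. If $i\notin I$, two of these users have equal identifiers. Hence
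\[
 \Pb\geq\EE_Q\bigl[\ind\{i\notin I\}\,e^{-R_i}\bigr].
\]
Sum over $i$, and apply Jensen's inequality and then \eqref{eq:pair}:
\[
 \Pb\geq\frac{J-1}{J+1}\exp\Bigl\{-\frac1{J-1}\EE_Q\sum_{i\notin I}R_i\Bigr\}
 \geq\frac{J-1}{J+1}\exp\Bigl\{-n\Delta(V)-\frac{J+1}{J-1}\,\sigma\sqrt n\Bigr\}.
\]
Finally, $(J+1)/(J-1)\leq3$.
\end{proof}

For $J=2$, an extension made of three independent copies of a one-user channel recovers the noninteraction exponent bound of \cite[Cor.~2]{ZCY}. Interacting extensions do better.

\subsection{Extensions of the Bandit Channel}

\begin{proposition}[Extension bounds]
\label{prop:bandit}
On the noisy bandit channel with equal arms,
\begin{equation}
 \Eup\leq D_+\min\Bigl\{1,\frac{2k}{J-1}\Bigr\},
 \label{eq:plus}
\end{equation}
and, for $J=2$,
\begin{equation}
 \Eup\leq\min_{v\in[0,1]}\max\{2D(v\Vert\eps),\,D(v\Vert\mu)\}.
 \label{eq:triangle}
\end{equation}
For arbitrary arms and $J\geq2K$, we have $\Eup\leq2A_+/(J-1)$, where $A_+$ is the sum of the $K-1$ largest values of $D(\eps_x\Vert\mu_x)$.
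\end{proposition}

\begin{proof}
Let $V$ be the same bandit channel with $J+1$ users. Deleting user $i$ changes an output law only if exactly one other user is on arm $x_i$. In that case $d_i(x)=D(\eps_{x_i}\Vert\mu_{x_i})$, and otherwise $d_i(x)=0$. If $J\geq2K$, at most $K-1$ arms hold exactly two users, which proves the last claim. With equal arms, at most $k$ informative arms hold exactly two users, unless there are $k+1$ arms and all of them do; then $J-1=2k$. In both cases at most $\min\{J-1,2k\}$ of the terms $d_3,\dots,d_{J+1}$ are nonzero, which proves \eqref{eq:plus}.

For \eqref{eq:triangle}, take three users with conditionally independent outputs. On an informative arm, a user is rewarded with probability $\mu$, $v$ or $\eps$ according as one, two or three users play that arm. If $x_1=x_2\neq x_3$, then $d_3(x)\leq2D(v\Vert\eps)$. If $x_1\neq x_2$ and $x_3\in\{x_1,x_2\}$, then $d_3(x)\leq D(v\Vert\mu)$. In all other cases $d_3(x)=0$.
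\end{proof}

The bound \eqref{eq:plus} is void for $\mu=1$. A dual argument covers this case. It runs the protocol with $J-1$ users and adds a replica, whose identifier is one of those already taken. The proof is in Appendix~\ref{app:converse}.

\begin{proposition}[Replica converse]
\label{prop:replica}
With equal arms and $\eps>0$,
\[
 \Eup\leq\frac{k+1}{J-1}\log\bigl(2+e^{2D_-}\bigr).
\]
\end{proposition}

\subsection{Limits of Kernel References}

The decay in the last two propositions cannot be obtained from any kernel, whatever the number $m$ of selected users and the order $\alpha$.

\begin{proposition}[Floor for the kernel converse]
\label{prop:kernel}
With equal arms, $\Eker\geq(\mu^2-\eps^2)^2/240$ for every $J$ and $k$.
\end{proposition}

The proof, also in Appendix~\ref{app:converse}, gives a bounded test that separates one use of the channel from every mixture of i.i.d.\ users.

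\section{Achievability with a Census}
\label{sec:census}

In this section and the next, we leave unused any test arms beyond the first $J$. Thus we may assume that
\[
 \rho:=k/J\leq1.
\]
A user with nothing to do \emph{parks}, and outputs on the parking arm are ignored. A protocol is a sequence of phases, each with fresh common and private randomness. The number of phases, and the finite sets from which names and messages are taken, do not depend on $n$.

We say that an event of a phase \emph{has exponent} $e$ if, given any past that meets the hypotheses of the phase, its probability is at most $\exp\{-en+O(1)\}$. The $O(1)$ term may depend on everything except $n$. Union bounds over users, names, messages and phases therefore preserve exponents, and so does the rounding of phase lengths. An instruction can be undefined for a user only after a failure; the user then parks and outputs $1$. Lemmas~\ref{lem:test}--\ref{lem:call} are proved in Appendix~\ref{app:lemmas}.

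\subsection{Tests}

Consider $L$ slots that are i.i.d.\ given the past. A \emph{test} $g$ belongs to one user. It is specified by an event $\cA_g$ of a slot, of probability $q$, that the user observes before playing and on which it plays a test arm. The test is \emph{active} when $\cA_g$ occurs. With $\delta:=(\mu-\eps)/8$, the user answers ``alone'' if
\begin{equation}
 \sum_{t\text{ active}}\Bigl(Y[t]-\frac{\mu+\eps}2\Bigr)>\delta qL,
 \label{eq:test}
\end{equation}
and ``crowded'' otherwise. The test is \emph{sound} if, given $\cA_g$, the user is alone with probability either at least $3/4$ or at most $1/4$. The right answer is ``alone'' in the first case and ``crowded'' in the second. Put $c_0:=\delta^2e^{-9}/2$ and $c:=c_0/2048$.

\begin{lemma}[Wrong answers]
\label{lem:test}
Let $G$ be a set of sound tests with the same $q$, and let $N$ be the number of them that are active in a slot. If $\EE[e^{2N}\mid\cA_g]\leq e^9$ for all $g\in G$, then all the tests of $G$ answer wrongly with probability at most $\exp\{-c_0|G|qL\}$. The hypothesis holds if, given $\cA_g$ and possibly further variables, $N-1$ is a sum of independent Bernoulli variables of total mean at most one.
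\end{lemma}

For $a\leq\min\{k,m\}$, an \emph{$(a,m)$-hop} is a random arm that equals each of the first $a$ test arms with probability $1/(16m)$, and the parking arm otherwise.

\subsection{Short Names}

The procedure $\Name(a,m)$ is run by at most $m$ participants. Put $q=a/(16m)$. Time is cut into blocks of $L_0$ slots, where $L_0$ is a large constant that depends only on $a$, $m$ and $\delta$. Names are taken from a set of size $\lceil e^{qL_0}\rceil$. Each participant holds a name and a counter; initially all names are equal and all counters are zero.

In every slot, the common randomness assigns an independent $(a,m)$-hop to each name, and every participant plays the hop of its name. In each block, a participant runs the test that is active when this hop is a test arm. At the end of the block, it raises its counter by one if the answer is ``alone''. If the answer is ``crowded'', it lowers its counter by one or, if the counter is already zero, draws a new name uniformly.

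The \emph{surplus} of a set of users is their number minus the number of distinct names that they hold.

\begin{lemma}[Naming]
\label{lem:name}
Let $r\geq1$ and $ra\leq m$. After $\gamma n$ slots of $\Name(a,m)$, the event that the surplus is at least $r$ has exponent $c\gamma ra/m$.
\end{lemma}

\subsection{Calls}

The procedure $\Call(a,m,m')$, with $a\leq\min\{k,m,m'\}$, involves \emph{speakers}, who hold at most $m$ distinct messages from a known finite set, and at most $m'$ \emph{listeners}. A user may be both. In every slot, the common randomness assigns an independent $(a,m)$-hop to each possible message, and each listener draws a private $(a,m')$-hop. A listener whose hop is a test arm plays it. Any other speaker plays the hop of its message, and the remaining users park.

For each possible message $w$ other than its own, a listener runs the test that is active when its hop and the hop of $w$ are the same test arm. It declares $w$ present if the answer is ``crowded'', and it always declares its own message present. These tests are sound. If $w$ is sent, the listener can be alone only when a given sender of $w$ is listening, which has probability at most $1/16$. If $w$ is not sent, another listener or message occupies the arm with probability at most $1/8$.

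In $\Call(k,J,J)$, we call a message \emph{disputed} if at least $J/8$ listeners decide wrongly on it, and a listener \emph{confused} if it makes at least $J/8$ wrong decisions.

\begin{lemma}[Calls]
\label{lem:call}
Let $\Call(a,m,m')$ last $\gamma n$ slots.
\begin{enumerate}[label=(\roman*)]
\item The event that some decision is wrong has exponent $c\gamma a/(mm')$.
\item The event that at least $m'/8$ listeners make a wrong decision has exponent $c\gamma a/m$.
\item For each $r\geq1$ there is $\rho_r\in(0,1/r]$, with $\rho_1=1$, such that the following holds for $\Call(k,J,J)$ with $\rho\leq\rho_r$. The event that at least $r$ messages are disputed, or that at least $r$ listeners are confused, has exponent $c\gamma r\rho$.
\end{enumerate}
\end{lemma}

A single decision in $\Call(k,J,J)$ is protected only by an exponent of order $\rho/J$. Voting recovers the lost factor $J$. In a \emph{vote}, all users speak and listen in $\Call(k,J,J)$, and the message of a user is the pair formed by its name and an opinion.

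\begin{lemma}[Votes]
\label{lem:vote}
Suppose that the surplus is at most $J/4$, and that fewer than $J/8$ users hold an opinion that lacks a given property. Then, for every user that is not confused, a strict majority of the messages it declares present have the property.
\end{lemma}

\begin{proof}
At least $3J/4$ users send distinct messages. Hence more than $3J/4-J/8-J/8=J/2$ declared messages have the property, and fewer than $J/8+J/8$ lack it.
\end{proof}

\subsection{The Census Exponent}

The \emph{census} consists of three phases of $\gamma n$ slots each.
\begin{enumerate}
\item All users run $\Name(k,J)$. Let $\cS$ be the set of the resulting names.
\item All users speak their names and listen in $\Call(k,J,J)$. Let $\cD$ be the set of disputed names.
\item The users vote, the opinion of a user being the set of names it declared present. User $j$ forms the list $\cL_j$ of the names that occur in the opinions of a strict majority of the messages it declares present.
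\end{enumerate}
Call user $j$ \emph{informed} if $\cL_j\setminus\cD=\cS\setminus\cD$.

\begin{lemma}[Census]
\label{lem:census}
Let $r\geq1$, $\rho\leq\rho_r$ and $J\geq4(r-1)$. Outside an event of exponent $c\gamma r\rho$, the surplus, the size of $\cD$ and the number of uninformed users are all smaller than $r$.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:name} and~\ref{lem:call}(iii) bound the surplus, $|\cD|$, and the number of users confused in the vote. For each name $s\notin\cD$, apply Lemma~\ref{lem:vote} to the property of being right about $s$. This shows that a user that is not confused is informed.
\end{proof}

\begin{theorem}[Census exponent]
\label{thm:census}
With equal arms, $\Elo\geq\frac c3\min\{1,k/J\}$ for every $J\geq2$ and $k\geq1$.
\end{theorem}

\begin{proof}
Take $\gamma=1/3$ and $r=1$ in Lemma~\ref{lem:census}. Outside an event of exponent $c\rho/3$, the names are distinct and every list equals $\cS$. Each user outputs the rank of its name in its list.
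\end{proof}

\section{Achievability with Checks and Repairs}
\label{sec:repair}

The census has the right order but a poor constant. Lemma~\ref{lem:census} shows, however, that even a short census leaves only a bounded number of defects, outside an event whose exponent is any desired multiple of $\rho$. We now spend almost all the time looking for these defects. Once a defect is suspected, only a bounded number of users are concerned. They can use the channel far more often than their fair share, which makes the repair both short and reliable.

\subsection{Broadcast}

\begin{lemma}[Broadcast]
\label{lem:broadcast}
Fix $M\geq1$ and $\tau,\beta>0$, and let $\rho$ be small enough in terms of $M$, $\tau$, $\beta$ and $\delta$. Suppose that the users hold names with surplus at most $J/4$, and that at most $M$ of them hold messages. Then in $4\tau n$ slots all users learn the set of these messages, outside an event of exponent $\beta\rho$.
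\end{lemma}

\begin{proof}
Put $M'=\lceil\beta/(c\tau)\rceil$. There are four phases of $\tau n$ slots.

\emph{Phase 1.} All users listen in $\Call(1,M,J)$. By Lemma~\ref{lem:call}(ii), fewer than $J/8$ of them obtain a wrong set, outside an event of exponent $c\tau/M$.

\emph{Phase 2.} The users vote, with these sets as opinions, and each adopts the majority opinion among the messages it declares present (or keeps its set if there is none). By Lemmas~\ref{lem:call}(iii) and~\ref{lem:vote}, fewer than $M'$ users then hold a wrong set, outside an event of exponent $c\tau M'\rho\geq\beta\rho$.

\emph{Phase 3.} The users find out whether they are wrong. In every slot, the common randomness switches on each possible set independently with probability $1/8$. A user whose set is on plays a private $(1,M')$-hop, and the others park. Each user runs the test that is active when it plays the test arm, so that $q=1/(128M')$. Given that its test is active, a wrong user is alone unless the right set is on or another wrong user plays that arm. It is therefore alone with probability at least $1-\frac18-\frac1{16}$. A right user is alone with probability at most $(1-\frac1{16M'})^{J-M'}$, which is below $1/4$ because $J\geq1/\rho$ is large. By Lemma~\ref{lem:test}, exactly the wrong users answer ``alone'', outside an event of exponent $c\tau/M'$.

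\emph{Phase 4.} The original speakers repeat their messages in $\Call(1,M,M')$, and only the users that answered ``alone'' listen. By Lemma~\ref{lem:call}(i), they all obtain the right set, outside an event of exponent $c\tau/(MM')$.

The exponents of Phases 1, 3 and 4 do not depend on $\rho$, so they exceed $\beta\rho$ when $\rho$ is small.
\end{proof}

\subsection{Lists and Repairs}

After the census, each user keeps its name for use in broadcasts. It also holds an \emph{entry}, which is initially that name. Suppose that all users know the same ordered list $\cL$ of entries. An entry of $\cL$ is \emph{vacant} if nobody holds it, \emph{shared} if several users do, and \emph{defective} in either case. From now on the surplus refers to entries. The \emph{defect} is the number of vacant entries plus the surplus.

Given a set $\cR\subseteq\cL$ known to all, a \emph{repair} of $\cR$ takes $5\tau n$ slots. The users whose entries are in $\cR$ or outside $\cL$ run $\Name(1,M)$ for $\tau n$ slots. Each takes the resulting name, tagged with the index of the repair, as its new entry, and broadcasts it. All users then delete $\cR$ from $\cL$ and append the new entries in a fixed order.

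Suppose that at most $M$ users take part. By Lemmas~\ref{lem:name} and~\ref{lem:broadcast}, for small $\rho$ and outside an event of exponent $\beta\rho$, the new entries are distinct and all users have the same new list. Every user then holds an entry of $\cL$. Neither the number of vacant entries nor the surplus has increased, and the defect has decreased if $\cR$ contained a defective entry.

\subsection{Two Checks}

Suppose that every user holds an entry of $\cL$. Let $\ell=|\cL|$, and identify $\cL$ with $\mathbb Z_\ell$. We have
\begin{equation}
 \ell-J=\text{(number of vacant entries)}-\text{(surplus)}.
 \label{eq:count}
\end{equation}
If the defect is positive, there is thus a vacant entry when $\ell\geq J$, and a shared entry when $\ell<J$. The users know $\ell$, so they know which kind of defect to look for.

Fix $\eta>0$ and an integer $d$ with $2dk<\ell$. The \emph{neighbors} of an entry are the $2d$ other entries within cyclic distance $d$. A check lasts $L$ slots. It repeats a fixed cycle as many times as fit, and users that are not scheduled park.

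\paragraph{Partner check, used if $\ell\geq J$}
The cycle has one slot for each $(e,b)\in\mathbb Z_\ell\times[d]$. In this slot, test arm $x\in[k]$ is played by the holders of $e+2dx$ and of $e+2dx+b$. These $2k$ entries are distinct. Each pair of neighbors meets once per cycle on each test arm, hence $k\lfloor L/(\ell d)\rfloor$ times in all. A user raises an \emph{alarm} if, for some neighbor, its reward frequency in their meetings exceeds $\eps+\eta$.

\paragraph{Solo check, used if $\ell<J$}
The cycle has one slot for each $e\in\mathbb Z_\ell$, in which test arm $x$ is played by the holders of $e+x$. Each entry is scheduled $k\lfloor L/\ell\rfloor$ times. A user raises an alarm if its reward frequency in these slots is below $\mu-\eta$.

\subsection{The Check-and-Repair Exponent}

\begin{theorem}[Check-and-repair exponent]
\label{thm:repair}
With equal arms, for every $\beta<2\min\{D_+,D_-\}$ there is $\rho^\star=\rho^\star(\beta,\mu,\eps)>0$ such that $\Elo\geq\beta k/J$ whenever $k/J\leq\rho^\star$.
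\end{theorem}

\begin{proof}
\emph{Parameters.} Assume $\beta>0$, and choose $\theta$ with $\beta/2<\theta<\min\{D_+,D_-\}$. Choose $\eta\in(0,\mu-\eps)$ and $\gamma\in(0,1/9]$ such that
\begin{equation}
 D(\eps+\eta\Vert\mu)\geq\theta,\qquad D(\mu-\eta\Vert\eps)\geq\theta,\qquad 2\theta(1-\gamma)^3(1-4\gamma)\geq\beta.
 \label{eq:params}
\end{equation}
Then put
\begin{gather*}
 r=\Bigl\lceil\frac\beta{c\gamma}\Bigr\rceil,\qquad d=T=\Bigl\lceil\frac{2r}\gamma\Bigr\rceil,\qquad\tau=\frac{\gamma}{9(T+1)},\\
 M_0=\Bigl\lceil\frac{2\beta dT}{\eta^2}\Bigr\rceil,\qquad M_1=M_0+2r(2d+1)+r,\qquad M=(2d+1)M_1+r.
\end{gather*}
None of these depends on $J$ or $k$. We take $\rho$ small enough for Lemmas~\ref{lem:census} and~\ref{lem:broadcast} and for the repairs, and so that $J\geq4r$, $J+r\leq J/(1-\gamma)$ and $2dk<J-r$. Let $L=\lfloor(1-4\gamma)n/T\rfloor$, which is at least $n/(2T)$ for large $n$.

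\emph{A common list.} The users run the census. Outside an event of exponent $c\gamma r\rho\geq\beta\rho$, the conclusion of Lemma~\ref{lem:census} holds. Next, user $j$ broadcasts its name together with $\cL_j$ if $\cL_j$ contains fewer than $3r$ names smaller than its own.

For an informed user, this count differs from the count in $\cS$ by less than $r$. Hence an informed speaker holds one of the $4r$ smallest names of $\cS$, and there are at most $4r+r+r\leq M$ speakers in all. Conversely, every informed holder of one of the $2r$ smallest names speaks, so more than $r$ distinct messages come from informed users. Fewer than $r$ come from uninformed users. Each user lets $\cL$ be the set of names that occur in a strict majority of the broadcast lists. Then $\cL\setminus\cD=\cS\setminus\cD$.

Fewer than $2r$ users have a name outside $\cL$, and a repair of the empty set gives them entries. From then on, the number of vacant entries and the surplus are both smaller than $r$. Thus $|\ell-J|<r$, and there are fewer than $2r$ defective entries.

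\emph{Rounds.} There follow $T$ rounds. In each, the users run the check selected by $\ell$, and those that raise an alarm broadcast their entries. The set $\cR$ of these entries and their neighbors is then repaired. After the last round, each user outputs the position of its entry in $\cL$, or $J$ if this position exceeds $J$. The total length is at most $3\gamma n+9(T+1)\tau n+TL\leq n$.

\emph{The number of alarms.} At most $2r(2d+1)+r$ users hold a defective entry or a neighbor of one. Any other user always collides in its meetings of a partner check, and is always alone in its slots of a solo check. By Hoeffding's inequality and $\ell\leq2J$, it raises an alarm with probability at most
\[
 2d\exp\{-2\eta^2k\lfloor L/(\ell d)\rfloor\}\leq\exp\{-\eta^2\rho L/d+O(1)\}.
\]
The inputs of a check are deterministic given the past, so these alarms are independent. The event that there are at least $M_0$ of them has exponent $M_0\eta^2\rho/(2dT)\geq\beta\rho$. Outside it, at most $M_1$ users broadcast, and at most $M$ take part in the repair.

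Call a \emph{control failure} any of the exceptional events excluded so far: a failure of the census, of a broadcast or of a repair, or too many alarms. The event that some control failure occurs has exponent $\beta\rho$.

\emph{Misses.} Call a round a \emph{miss} if no control failure precedes it, the defect is positive at its start, and no holder of a defective entry or of a neighbor of one raises an alarm.

Suppose that $\ell\geq J$. By \eqref{eq:count} there is a vacant entry. At least $2d-2r\geq2d(1-\gamma)$ of its neighbors are held by exactly one user, and each such user is alone in all its meetings with the vacant entry. In a miss, each of them sees a reward frequency of at most $\eps+\eta$ in those meetings. By the Chernoff bound and independence, the conditional probability of a miss is at most
\begin{equation}
 \exp\{-2d(1-\gamma)\,k\lfloor L/(\ell d)\rfloor\,\theta\}\leq\exp\{-2\theta(1-\gamma)^2\rho L+O(1)\}.
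 \label{eq:miss}
\end{equation}
Suppose instead that $\ell<J$. Then there is a shared entry, and two of its holders collide in all their slots. In a miss, both see a frequency of at least $\mu-\eta$. This has probability at most $\exp\{-2k\lfloor L/\ell\rfloor\theta\}$, which is again bounded by the right-hand side of \eqref{eq:miss}.

\emph{The error probability.} Suppose that there is no control failure and that two identifiers are equal. A defect of zero would make the entries of the users a bijection onto $\cL$, so the defect is positive at the end, and hence at the start of every round. Every round that is not a miss lowers the defect, which starts below $2r$. There are therefore at least $T-2r\geq(1-\gamma)T$ misses. By \eqref{eq:miss} and a union bound over the sets of rounds, this event has exponent $2\theta(1-\gamma)^3(1-4\gamma)\rho$, which is at least $\beta\rho$ by \eqref{eq:params}.
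\end{proof}

\section{Application: The Reliability of the Noisy Bandit Channel}
\label{sec:application}

\subsection{The Optimal Exponent}

\begin{theorem}[Reliability with many users]
\label{thm:main}
Consider equal arms with fixed parameters $(\mu,\eps)\neq(1,0)$.
\begin{enumerate}[label=(\roman*)]
\item There are constants $0<c'<C'<\infty$, depending only on $\mu$ and $\eps$, such that for all $J\geq2$ and $k\geq1$,
\[
 c'\min\{1,k/J\}\leq\Elo\leq\Eup\leq C'\min\{1,k/J\}.
\]
\item As $J/k\to\infty$,
\[
 2\min\{D_+,D_-\}-o(1)\leq\frac Jk\,\Elo\leq\frac Jk\,\Eup\leq\min\Bigl\{2D_+,\ \frac{k+1}k\log\bigl(2+e^{2D_-}\bigr)\Bigr\}+o(1).
\]
\item If $\mu+\eps\leq1$, then as $J/k\to\infty$ both $\Elo$ and $\Eup$ equal
\[
 (2+o(1))\,D(\eps\Vert\mu)\,\frac kJ .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bound in (i) is Theorem~\ref{thm:census}. If $\mu<1$, then $D_+<\infty$ and the upper bound follows from \eqref{eq:plus}. If $\mu=1$, then $\eps>0$ and $D_-<\infty$. We then combine Proposition~\ref{prop:replica} with the bound $\Eup\leq2D_-$, which is the noninteraction converse \cite[Prop.~11]{ZCY} with the reference probabilities $v_x=\mu_x$.

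Part (ii) combines Theorem~\ref{thm:repair} with Propositions~\ref{prop:bandit} and~\ref{prop:replica}. For (iii), it remains to check that $D_+\leq D_-$. This is clear if $\eps=0$. Otherwise,
\[
 D_--D_+=\int_\eps^\mu\frac{\mu+\eps-2t}{t(1-t)}\,dt .
\]
The midpoint of $[\eps,\mu]$ is at most $1/2$. Of two points symmetric about it, the left one has the positive numerator and a denominator that is no larger, so the integral is nonnegative.
\end{proof}

Some restriction is needed in (iii). For fixed $\eps>0$ and $\mu\to1$, $D_+$ tends to infinity while $D_-$ stays bounded, so the formula of (iii) contradicts (ii) when $\mu$ is close to one.

\begin{corollary}[Unequal arms]
\label{cor:unequal}
Fix $K\geq2$ arms with arbitrary parameters. Let $A_+$ and $A_-$ be the sums of the $K-1$ largest values of $D(\eps_x\Vert\mu_x)$ and of $D(\mu_x\Vert\eps_x)$, respectively. Then
\[
 2\min\{A_+,A_-\}\leq\liminf_{J\to\infty}J\Elo\leq\limsup_{J\to\infty}J\Eup\leq2A_+ .
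\]
In particular, with noiseless collisions and means $1>\mu_1\geq\dots\geq\mu_K$, both $J\Elo$ and $J\Eup$ tend to $2\sum_{x=1}^{K-1}\log\frac1{1-\mu_x}$.
\end{corollary}

\begin{proof}
The upper bound is in Proposition~\ref{prop:bandit}. For the lower bound, complement the outputs of the arms with $\mu_x<\eps_x$, which changes no divergence. We may assume that some arm has $\mu_x>\eps_x$. Run the protocol of Theorem~\ref{thm:repair} with this arm as the only test arm in the census, the broadcasts and the repairs, so that $\rho=1/J$. Any other arm serves for parking, since its outputs are ignored.

Run the partner check on the $K-1$ arms that define $A_+$, and the solo check on those that define $A_-$, parking on the remaining arm. Compute reward frequencies separately on each arm with $\mu_x>\eps_x$, and raise an alarm if any of them crosses the threshold of its arm. The bound on false alarms holds as before with $k=1$, after a union bound over the arms. Each scheduled pair or entry visits all $K-1$ arms equally often, so the Chernoff exponents in the analysis of misses add over the arms. Thus $\theta$ can be any number below $\min\{A_+,A_-\}$.

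With noiseless collisions, $A_-=\infty$ unless all means are zero, in which case $A_+=0$.
\end{proof}

\subsection{The Deterministic Channel}

The case excluded from Theorem~\ref{thm:main} behaves differently: with as many arms as users, the exponent grows with $J$. The proof is in Appendix~\ref{app:det}.

\begin{theorem}[Deterministic channel]
\label{thm:det}
With equal arms, $(\mu,\eps)=(1,0)$ and $2\leq J\leq k+1$, we have $\Elo=\Eup=\log(k+1)$.
\end{theorem}

For $J=K=3$ and $J=K=4$ this gives $1.099$ and $1.386$, against $1.031$ and $0.950$ for the best schemes of \cite[Table~II]{ZCY}.

\subsection{Comparison}
\label{sec:comparison}

\paragraph{Scaling with the number of users}
For fixed $K$ and $(\mu,\eps)\neq(1,0)$, the optimal exponent is of order $1/J$. By Proposition~\ref{prop:kernel}, the fully optimized kernel converse exceeds it by a factor of order $J$. For $K=J$ the situation is reversed: the optimal exponent stays bounded away from zero, and it is random block coding and musical chairs that lose a factor of order $J$ or more.

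\paragraph{Two users}
The noninteraction bound of \cite[Cor.~5]{ZCY} is $\min_v\max\{2D(v\Vert\eps),2D(v\Vert\mu)\}$, and \eqref{eq:triangle} removes one of its two factors of $2$. Table~\ref{tab:two} shows the effect. For $\eps=0$, \eqref{eq:triangle} equals $-\log(1-\mu)$, half of the noninteraction bound. On the channel of the table this is nevertheless weaker than the common-output bound $0.847$ of \cite{ZCY}. Thus neither converse implies the other, and the smaller should be used.

\begin{table}[ht]
\centering
\caption{Exponents for $J=2$, two informative arms with $\mu=0.8$, and a silent arm. The second row is the maximum in \eqref{eq:triangle} at the stated $v$, rounded up.}
\label{tab:two}
\begin{tabular}{lccc}
\toprule
 & $\eps=0.05$ & $\eps=0.1$ & $\eps=0.2$\\
\midrule
Best converse reported in \cite[Table~I]{ZCY} & $0.798$ & $0.652$ & $0.446$\\
Extension converse & $\mathbf{0.607}$ & $\mathbf{0.469}$ & $\mathbf{0.306}$\\
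\quad value of $v$ & $0.290$ & $0.354$ & $0.445$\\
\midrule
Best scheme in \cite[Table~I]{ZCY} (numerical estimate) & $0.406$ & $0.337$ & $0.22$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Name decoding}
In \cite[Prop.~15]{ZCY}, the name-decoding exponent is bounded by $\mathsf C/(J-1)$, where $\mathsf C$ is the capacity of the binary channel whose two output laws are $\mu$ and $\eps$. For $\eps>0$, the evidence given there that interaction beats this ceiling is numerical. The capacity is at most the largest divergence from an output law to any fixed law, so $\mathsf C\leq\min\{D_+,D_-\}$. Theorem~\ref{thm:repair} therefore proves that the ceiling is exceeded for large $J/k$, by a factor of at least $(2-o(1))k$.

\paragraph{Leader election}
Let $\eps=0$ and $\mu<1$. Let every user play a fixed test arm with probability $1/J$ in each slot, and park otherwise. A user that is rewarded on the test arm stays there and declares itself the leader; this is one-arm musical chairs \cite{ZCY} for $J$ users. No second user can then be rewarded there, so the election fails with probability
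\[
 \bigl(1-\mu(1-1/J)^{J-1}\bigr)^n\leq(1-\mu/e)^n .
\]
By \eqref{eq:plus}, for fixed $K$ the exponent of leader election exceeds that of symmetry breaking by a factor of order at least $J$.

\section{Conclusion}
\label{sec:conclusion}

One additional user is enough to force a protocol to fail, and the cost of deleting that user gives a converse that decays with the number of users. On every nondeterministic bandit channel with equal arms, we determined the order of the optimal exponent. For $\mu+\eps\leq1$ and many users per arm, we determined its leading constant. The results stop short of the exact exponent in the following respects.
\begin{itemize}
\item \emph{A fixed number of users.} With noisy collisions the exact exponent remains unknown, even for $J=2$. So does its limit when $k/J$ tends to a positive number.
\item \emph{The range $\mu+\eps>1$.} The constants in Theorem~\ref{thm:main}(ii) do not match. They can be close: for $\mu=1$, $\eps=0.1$ and large $k$, they are about $4.605$ and $4.625$. We do not know whether the lower one is optimal.
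\item \emph{Practical protocols.} We made no attempt to optimize $c$ or $\rho^\star$. The protocols need very large $n$, and the second one needs very large $J/k$.
\end{itemize}

\appendices

\section{Proofs of the Replica Converse and of the Kernel Floor}
\label{app:converse}

\paragraph{Proof of Proposition~\ref{prop:replica}}
Fix the value of $C$. A seed then acts only through finitely many possible maps, so we may assume that views take finitely many values. Let $\nu$ be the law of the view of a user that is rewarded with probability $\eps$ on every informative arm and never on a silent one.

A \emph{lone play} is a slot and an informative arm played by exactly one user in that slot. Its \emph{score} is $\log(\mu/\eps)$ if the user is rewarded, and $\log((1-\mu)/(1-\eps))$ otherwise. When any number $m$ of users run the protocol on the bandit channel, their views have the law
\begin{equation}
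 P_m(h_1,\dots,h_m)=e^{\Gamma}\prod_{j=1}^m\nu(h_j),
 \label{eq:gibbs}
\end{equation}
where $\Gamma$ is the total score of the lone plays.

Run the protocol with $J-1$ users, and let $\Gamma$ refer to this run. Let $O_{t,x}\in\{0,1,2\}$ be the number of users on informative arm $x$ in slot $t$, truncated at $2$. Then $\EE\Gamma=D_-\sum_{t,x}\PP\{O_{t,x}=1\}$. Let $\Lambda$ consist of all the $O_{t,x}$ and of the set $\{Z_1,\dots,Z_{J-1}\}$. It is a symmetric function of the views, which are therefore exchangeable given $\Lambda$.

Draw $H_J$ from the conditional law of $H_1$ given $\Lambda$, conditionally independently of $H_1,\dots,H_{J-1}$. Call $Q$ the resulting law of $J$ views. Under $Q$, we have $Z_J\in\{Z_1,\dots,Z_{J-1}\}$ almost surely. By data processing, the error probability for this value of $C$ is at least $e^{-D(Q\Vert P_J)}$.

Under $Q$, user $J$ plays an informative arm only when that arm is occupied. It thus creates no lone play, and it destroys those that it joins. Let $\Gamma'$ be the total score of the latter. By \eqref{eq:gibbs},
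\[
 D(Q\Vert P_J)=\EE\log\frac{P_{J-1}(H_1\mid\Lambda)}{\nu(H_1)}+\EE\Gamma' .
\]
Given the first $J-1$ views, user $J$ joins each lone play with probability $1/(J-1)$, by exchangeability. Hence $\EE\Gamma'=\EE\Gamma/(J-1)$. Moreover, the divergence from a product law is at least the sum of the divergences of the marginals, so that
\[
 (J-1)\,\EE\log\frac{P_{J-1}(H_1\mid\Lambda)}{\nu(H_1)}\leq\EE\log\frac{P_{J-1}(H_1,\dots,H_{J-1}\mid\Lambda)}{\prod_{j<J}\nu(H_j)}=\EE\Gamma+\mathsf H(\Lambda),
\]
where $\mathsf H$ is the entropy. There are at most $k+1$ informative arms. By the subadditivity of entropy and the Gibbs variational inequality,
\[
 (J-1)D(Q\Vert P_J)\leq J\log2+\sum_{t,x}\bigl[2D_-\PP\{O_{t,x}=1\}+\mathsf H(O_{t,x})\bigr]\leq J\log2+n(k+1)\log\bigl(2+e^{2D_-}\bigr).
\]
The bound does not depend on $C$, and averaging over $C$ proves the claim.\hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:kernel}}
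Fix $m$, $\alpha$ and an admissible $B$ with $\kappa_m(B)>0$. Park the last $J-m$ users. Let each of the first $m$ users independently play the first test arm with probability $1/m$, and park otherwise. Call $p$ this input law. Put $\bar P(x,y)=p(x)P(y\mid x)$ and $\bar Q(x,y)=p(x)B(y\mid x)/b$, where $b$ is the normalizing constant. Since $b\geq\kappa_m(B)$, the R\'enyi divergence of order $\alpha$ from $\bar Q$ to $\bar P$ is at most $d_{\alpha,m}(B)$. R\'enyi divergences increase with the order \cite{renyi}, so $d_{\alpha,m}(B)\geq D(\bar Q\Vert\bar P)$.

By \eqref{eq:kernel}, the pairs $(X_j,Y_j)$, $j\leq m$, form a mixture of i.i.d.\ sequences under $\bar Q$. Put $s=1-1/m\geq1/2$, and define
\[
 \phi=\begin{cases}
 \mu^2/s^2&\text{if no user plays the test arm},\\
 -2\mu/s&\text{if exactly one does, and it is rewarded},\\
 2/s&\text{if exactly two do, and both are rewarded},\\
 0&\text{otherwise}.
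 \end{cases}
\]
Then $|\phi|\leq4$. Consider i.i.d.\ users that park with probability $u_0$ and are rewarded on the test arm with probability $u_1$. For them, $\EE\phi=u_0^{m-2}(\mu u_0/s-mu_1)^2\geq0$. Hence $\EE_{\bar Q}\phi\geq0$, whereas
\[
 \EE_{\bar P}\phi=s^{m-2}(\mu^2-2\mu^2+\eps^2)\leq-(\mu^2-\eps^2)/e .
\]
The total variation distance is thus at least $(\mu^2-\eps^2)/(8e)$. Pinsker's inequality gives $D(\bar Q\Vert\bar P)\geq(\mu^2-\eps^2)^2/(32e^2)$, and $32e^2<240$.\hfill$\square$

\section{Proofs of the Test, Naming and Call Lemmas}
\label{app:lemmas}

\paragraph{Proof of Lemma~\ref{lem:test}}
Let $\zeta_g=\pm\ind_{\cA_g}(Y-\frac{\mu+\eps}2)$, where $Y$ is the output of the user of test $g$ and the sign is $+$ if the right answer is ``crowded''. Soundness gives $\EE\zeta_g\leq-2\delta q$. If $g$ answers wrongly, the sum of $\zeta_g$ over the $L$ slots is at least $-\delta qL$.

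Put $\zeta=\sum_{g\in G}\zeta_g$, so that $|\zeta|\leq N$. We have $\EE[N^2e^N]=q\sum_g\EE[Ne^N\mid\cA_g]\leq e^9q|G|$. For $0<\lambda\leq1$, it follows that
\[
 \EE e^{\lambda\zeta}\leq1+\lambda\EE\zeta+\tfrac{\lambda^2}2\EE[N^2e^N]\leq\exp\bigl\{q|G|\bigl(-2\lambda\delta+\tfrac12\lambda^2e^9\bigr)\bigr\}.
\]
The Chernoff bound with $\lambda=\delta e^{-9}$ gives the first claim. In the situation of the last sentence of the lemma, $\EE[e^{2N}\mid\cA_g]\leq\exp\{2+e^2-1\}<e^9$.\hfill$\square$

\paragraph{Proof of Lemma~\ref{lem:name}}
The tests are sound: given that its test is active, a participant is never alone if its name is shared, and is alone with probability at least $15/16$ otherwise. Let $T_0=\lfloor\gamma n/L_0\rfloor$ be the number of blocks. A participant is \emph{faulty} in a block if its test answers wrongly, or if it draws a name that another participant keeps or that a participant of smaller index draws. (Indices serve only in the analysis.) Let $f_b$ be the number of faulty participants in block $b$, and put $F=\sum_b\min\{f_b,r\}$.

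\emph{A large surplus requires many faults.} The \emph{owner} of a name is the holder that has held it longest since its last draw, ties going to the smallest index. The other holders are \emph{intruders}. Their number is the surplus; let $I_b$ be its value at the start of block $b$, and put $\Sigma=\sum_b\min\{I_b,r\}$. Give each intruder a weight equal to its counter plus one, and each owner the weight zero.

In a block, an owner that is not faulty remains an owner, possibly of a new name. An intruder that is not faulty loses at least one unit of weight. A faulty participant gains at most one unit. Let $\Phi$ be the sum of the $r$ largest weights. Since $\Phi$ is a monotone and subadditive function of the weight vector, block $b$ changes it by at most $2\min\{f_b,r\}-\min\{I_b,r\}$. Initially $\Phi\leq r$, so at the end
\begin{equation}
 \Phi+\Sigma\leq r+2F.
 \label{eq:phi}
\end{equation}

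Suppose that there are at least $r$ intruders at the end, and fix $r$ of them. The final counter of a participant is at least $T_0$ minus twice its number of ``crowded'' answers. In block $b$, such answers come only from faulty participants and from the at most $2I_b$ holders of shared names. Hence
\[
 \Phi\geq rT_0-2\sum_b\min\{2I_b+f_b,r\}\geq rT_0-4\Sigma-2F.
\]
With \eqref{eq:phi}, this gives $F\geq r(T_0-4)/10$.

\emph{Many faults are unlikely.} Condition on the past of a block, and fix $i\leq r$ participants. There are three kinds of fault.
\begin{itemize}
\item Suppose that their names are not shared. Their tests are then active independently, and $iq\leq1$. By Lemma~\ref{lem:test}, all answer wrongly with probability at most $e^{-c_0iqL_0}$.
\item Suppose that their names are shared. Given the hops, their outputs in active slots are independent with mean $\eps$. By Hoeffding's lemma, each such output satisfies $\EE\exp\{\delta(Y-\frac{\mu+\eps}2)\}\leq\exp\{-4\delta^2+\delta^2/8\}\leq1$. By \eqref{eq:test} and Markov's inequality, all answer wrongly with probability at most $e^{-\delta^2iqL_0}$.
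\item Revealing the draws in the order of the indices shows that all make a faulty draw with probability at most $(me^{-qL_0})^i$.
\end{itemize}
Among $i$ faulty participants, at least $i/3$ have faults of the same kind. With $c_1=c_0/3$, we obtain $\PP\{f_b\geq i\}\leq C_me^{-c_1iqL_0}$ for $1\leq i\leq r$, where $C_m$ depends only on $m$. Since $r\leq m$, we can choose $L_0$, independently of $r$, so large that
\[
 \EE\exp\bigl\{\tfrac12c_1qL_0\min\{f_b,r\}\bigr\}\leq1+mC_me^{-c_1qL_0/2}\leq e^{c_1qL_0/40}
\]
given any past. Markov's inequality then yields
\[
 \PP\{F\geq r(T_0-4)/10\}\leq\exp\Bigl\{-c_1qL_0\Bigl(\frac{r(T_0-4)}{20}-\frac{T_0}{40}\Bigr)\Bigr\}\leq\exp\Bigl\{-\frac{c_1rq\gamma n}{40}+O(1)\Bigr\}.
\]
Finally, $c_1q/40=c_0a/(1920m)\geq ca/m$.\hfill$\square$

\paragraph{Proof of Lemma~\ref{lem:call}}
Each test is active with probability $q=a/(256mm')$. In each part we apply Lemma~\ref{lem:test} to a fixed set $G$ of tests, and then take a union bound over the possible sets. Part (i) is the case $|G|=1$.

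For (ii), let $G$ consist of $\lceil m'/8\rceil$ tests of distinct listeners. Given $\cA_g$ and the hops of all the messages, the other tests are active independently, each with probability at most $1/(16m')$. Lemma~\ref{lem:test} applies, and $c_0|G|q\geq ca/m$.

For (iii), consider first $r$ confused listeners, and let $G$ contain $\lceil J/8\rceil$ tests of each. Condition on $\cA_g$ and on the hops of these listeners, and let $h\geq1$ of these hops be test arms. The numbers of active tests of $G$ that involve the different messages are then independent, and each is at most $h$. At most $hJ$ messages can contribute. Each of them, except the message of $g$, contributes with probability at most $h/(16J)$. The conditional expectation of $e^{2N}$ is therefore at most
\[
 \Theta_h:=\exp\{2h+h^2e^{2h}/16\}.
\]
We have $\Theta_1\leq e^3$, and $\PP\{h\geq2\mid\cA_g\}\leq(r-1)\rho$. Choose $\rho_r\leq1/r$ with $(r-1)\rho_r\Theta_r\leq1$, taking $\rho_1=1$. For $\rho\leq\rho_r$ we get $\EE[e^{2N}\mid\cA_g]\leq e^3+1$. Lemma~\ref{lem:test} applies, and $c_0|G|q\geq cr\rho$. The hops of listeners and of messages have the same law here, so the argument for $r$ disputed messages is the same, with the two roles exchanged.\hfill$\square$

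\section{Proof for the Deterministic Channel}
\label{app:det}

We prove Theorem~\ref{thm:det}. The bound $\Eup\leq\log(k+1)$ is the common-output converse \cite[Prop.~12 and Cor.~6]{ZCY} at $(\mu,\eps)=(1,0)$. The protocol has two stages.

\paragraph{Naming}
For $n_1=n-O(\log n)$ slots, each unnamed user plays uniformly among the $k$ test arms and the parking arm. A user that is rewarded on test arm $x$ in slot $t$ takes the name $(t,x)$, which is unique, and parks.

We claim that, with $2\leq m\leq k+1$ unnamed users, the probability that none obtains a name in a slot is at most $1/(k+1)$. Place the first $m-1$ users. Let $S$ be the number of test arms that hold exactly one of them, and $O$ the number that hold at least one. Placing the last user shows that the probability in question is
\[
 \frac{\PP\{S=1\}+\EE[(1+O)\ind\{S=0\}]}{k+1}.
\]
It thus suffices to show that $\EE[O\ind\{S=0\}]\leq\PP\{S\geq2\}$, which we do by an injection. Take a placement with $S=0$ and an occupied test arm, which holds $b\geq2$ users. At least $k-1-(m-1-b)\geq b-1$ test arms are empty. Leave the user of smallest index on the chosen arm, and move the other $b-1$ users to distinct empty test arms by a fixed rule. The new placement has $S=b\geq2$. The original placement and arm are recovered by gathering the lone users of the test arms on the arm of the one of smallest index. This proves the claim.

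If two users remain unnamed, names were obtained in at most $J-2$ slots. By a union bound over these slots, this has probability at most $(n+1)^J(k+1)^{-(n_1-J)}$.

\paragraph{Ranking}
There are $nk$ possible names. Choose sets $W_1,\dots,W_s$ of names with the following property: for any two names $u\neq w$ and any set of at most $J-1$ further names, some $W_i$ contains $u$ and $w$ and none of the others. Uniformly random sets fail with probability at most $(nk+1)^{J+1}(1-2^{-J-1})^s$, so such a family exists with $s=O(\log n)$.

In slot $i$ of this stage, the users with names in $W_i$ play the first test arm, and all others park. A name $w$ is held by nobody if and only if the holder of $u$ is rewarded in some slot $i$ with $u,w\in W_i$. Every named user thus learns the set of names and outputs its rank. An unnamed user outputs $J$. The identifiers are distinct unless two users are unnamed, so $\Elo\geq\log(k+1)$.\hfill$\square$

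\begin{thebibliography}{99}

\bibitem{ZCY} R.~Zhang, R.~Combes, and S.~Yang, ``Symmetry breaking over multiway channels,'' arXiv:2611.09466, 2026.

\bibitem{survey} E.~Boursier and V.~Perchet, ``A survey on multi-player bandits,'' \emph{J. Mach. Learn. Res.}, vol.~25, no.~137, pp.~1--45, 2024.

\bibitem{musical} J.~Rosenski, O.~Shamir, and L.~Szlak, ``Multi-player bandits -- a musical chairs approach,'' in \emph{Proc. ICML}, 2016, pp.~155--163.

\bibitem{bandit} R.~Zhang, R.~Combes, and S.~Yang, ``The bandit channel,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2025.

\bibitem{sync} R.~Zhang, H.~Miyamoto, R.~Combes, and S.~Yang, ``An efficient synchronization scheme for distributed bandits,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2026; arXiv:2611.09806.

\bibitem{hayashi} T.~Hayashi, K.~Nakano, and S.~Olariu, ``Randomized initialization protocols for packet radio networks,'' in \emph{Proc. IPPS/SPDP}, 1999, pp.~544--548.

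\bibitem{chlebus} B.~S. Chlebus, G.~De~Marco, and M.~Talo, ``Naming a channel with beeps,'' \emph{Fundam. Inform.}, vol.~153, no.~3, pp.~199--219, 2017.

\bibitem{ashkenazi} Y.~Ashkenazi, R.~Gelles, and A.~Leshem, ``Noisy beeping networks,'' \emph{Inf. Comput.}, vol.~289, Art.~104925, 2022.

\bibitem{FPR} P.~Fraigniaud, B.~Patt-Shamir, and S.~Rajsbaum, ``Consensus with stochastic broadcast,'' arXiv:2608.27336, 2026.

\bibitem{FLM} M.~J. Fischer, N.~A. Lynch, and M.~Merritt, ``Easy impossibility proofs for distributed consensus problems,'' \emph{Distrib. Comput.}, vol.~1, no.~1, pp.~26--39, 1986.

\bibitem{linial} N.~Linial, ``Locality in distributed graph algorithms,'' \emph{SIAM J. Comput.}, vol.~21, no.~1, pp.~193--201, 1992.

\bibitem{cheating} X.~Coiteux-Roy \emph{et al.}, ``No distributed quantum advantage for approximate graph coloring,'' arXiv:2307.09444, 2023.

\bibitem{haroutunian} E.~A. Haroutunian, ``Lower bound for error probability in channels with feedback,'' \emph{Probl. Inf. Transm.}, vol.~13, no.~2, pp.~107--114, 1977.

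\bibitem{DF} P.~Diaconis and D.~Freedman, ``Finite exchangeable sequences,'' \emph{Ann. Probab.}, vol.~8, no.~4, pp.~745--764, 1980.

\bibitem{KS} W.~H. Kautz and R.~C. Singleton, ``Nonrandom binary superimposed codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~10, no.~4, pp.~363--377, 1964.

\bibitem{gallager} R.~G. Gallager, ``Finding parity in a simple broadcast network,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, no.~2, pp.~176--180, 1988.

\bibitem{YI} H.~Yamamoto and K.~Itoh, ``Asymptotic performance of a modified Schalkwijk--Barron scheme for channels with noiseless feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~6, pp.~729--733, 1979.

\bibitem{renyi} T.~van Erven and P.~Harremo\"es, ``R\'enyi divergence and Kullback--Leibler divergence,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~7, pp.~3797--3820, 2014.

\end{thebibliography}

\end{document}
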